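\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ci}{\mathrm{ci}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Minkowski sums with many points on a parabola]{Minkowski sums of convex polygons with many points on a parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give explicit convex $n$-gons $P$ and $Q$ such that $P+Q$ has $\Omega(n\log n)$ points on the parabola $y=x^2$. This yields a short proof of a theorem of Skomra and Thomass\'e.
\end{abstract}

\maketitle

\section{Introduction}

A finite set in the plane is \emph{convexly independent} if none of its points lies in the convex hull of the others. For a finite set $X\subset\R^2$, let $\ci(X)$ be the maximum number of convexly independent points that can be chosen from $X$. We are concerned with this quantity for a \emph{Minkowski sum} $P+Q\coloneqq\{p+q\colon p\in P,\ q\in Q\}$.

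For arbitrary $n$-point sets $P$ and $Q$, the maximum of $\ci(P+Q)$ has order $n^{4/3}$. The upper bound is due to Eisenbrand, Pach, Rothvo{\ss}, and Sopher~\cite{EPRS}, and the lower bound to B{\'i}lka et al.~\cite{Bilka}. When both sets are convexly independent, Tiwary~\cite{Tiwary} lowered the upper bound to $O(n\log n)$. Skomra and Thomass\'e~\cite{ST} showed that this order is attained, by proving the following result.

\begin{theorem}[Skomra and Thomass\'e]\label{th:main}
For every $k\ge1$ there are convexly independent sets $P_k,Q_k\subset\R^2$, each of size $2^k$, with $\ci(P_k+Q_k)\ge(k+2)2^{k-1}$.
\end{theorem}

Their proof, the only earlier one known to us, is recursive. At each step three convex chains are flattened, copied, rotated, and glued, and convexity at the junctions is checked by a limiting argument. In this note we define $P_k$ and $Q_k$ by a closed formula. The proof then comes down to the identity $2a^2+2b^2=(a+b)^2+(a-b)^2$ and a comparison of two geometric series. It also gives more: the points have integer coordinates of polynomial size, and the selected sums lie on one parabola.

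The pairs whose sums are selected form a bipartite graph between $P_k$ and $Q_k$. As in~\cite{ST}, the graph at level $k+1$ consists of two copies of the graph at level $k$ and a matching between them, although our matching is a different one. Two other ingredients are borrowed from constructions with many unit distances or incidences. Subset sums, with one edge for each added element, give the classical configuration of $n$ points with $\frac12 n\log_2 n$ unit distances (see, e.g.,~\cite{ABS}). Bending a configuration by a map $(x,y)\mapsto(x,y+cx^2)$ is also a known device; compare~\cite{Bilka} and the parabolic norm of Valtr~\cite{Valtr}.

\section{Proof of the main theorem}

All the convexity that we need comes from one observation: points of a parabola stay convexly independent under suitably small vertical displacements.

\begin{lemma}\label{le:parabola}
Let $c>0$, and let $x_1,\dots,x_n,y_1,\dots,y_n$ be real numbers with $|y_j-y_i|<c(x_j-x_i)^2$ for all $i\ne j$. Then the $n$ points $z_i\coloneqq(x_i,\,cx_i^2+y_i)$ are distinct and convexly independent.
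\end{lemma}

\begin{proof}
Fix $i$ and consider the linear form $\ell(u,v)\coloneqq v-2cx_iu$. For $j\ne i$,
\[
\ell(z_j)-\ell(z_i)=c(x_j-x_i)^2+(y_j-y_i)>0 .
\]
Hence $z_i$ is not in the convex hull of the points $z_j$, $j\neq i$.
\end{proof}

The idea of the construction is as follows. The sum of the points $(a,2a^2)$ and $(b,2b^2)$ lies above the parabola $y=x^2$ by exactly $(b-a)^2$. We cancel this excess by moving the first point up and the second point down. The excess is $25^i$ when $b-a=5^i$, so we read the same digits in base $5$ to get the abscissa and in base $25$ to get the displacement.

Formally, fix $k\ge1$, and for every $S\subseteq\{0,\dots,k-1\}$ put
\[
x_S\coloneqq\sum_{i\in S}5^i,\qquad y_S\coloneqq\sum_{i\in S}25^i,
\]
\[
p_S\coloneqq(x_S,\;2x_S^2+y_S),\qquad q_S\coloneqq(x_S,\;2x_S^2-y_S).
\]
Let $P_k$ be the set of all points $p_S$, and $Q_k$ the set of all points $q_S$. For instance,
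\begin{align*}
P_2&=\{(0,0),\,(1,3),\,(5,75),\,(6,98)\},\\
Q_2&=\{(0,0),\,(1,1),\,(5,25),\,(6,46)\},
\end{align*}
and $P_2+Q_2$ contains $(s,s^2)$ for the eight values $s=0,1,2,5,7,10,11,12$. The next lemma says that the displacements are small enough.

\begin{lemma}\label{le:digits}
If $S\ne T$, then $|y_T-y_S|<2(x_T-x_S)^2$.
\end{lemma}

\begin{proof}
Let $m$ be the largest element that belongs to exactly one of $S$ and $T$. Then
\[
|x_T-x_S|\ge5^m-\sum_{i=0}^{m-1}5^i>\frac34\cdot5^m
\quad\text{and}\quad
|y_T-y_S|\le\sum_{i=0}^{m}25^i<\frac{25}{24}\cdot25^m .
\]
The claim follows because $\frac{25}{24}<\frac98=2\bigl(\frac34\bigr)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{le:digits}, we can apply Lemma~\ref{le:parabola} with $c=2$, both to the displacements $y_S$ and to the displacements $-y_S$. So $P_k$ and $Q_k$ are convexly independent and have $2^k$ points each.

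Consider the pairs $(S,T)$ such that $T=S$, or $T=S\cup\{i\}$ for some $i\notin S$. There are $2^k+k2^{k-1}=(k+2)2^{k-1}$ of them. Each satisfies $y_T-y_S=(x_T-x_S)^2$, as both sides equal $0$ in the first case and $25^i$ in the second. Therefore
\[
p_S+q_T=\bigl(x_S+x_T,\;2x_S^2+2x_T^2-(x_T-x_S)^2\bigr)=\bigl(x_S+x_T,\;(x_S+x_T)^2\bigr).
\]
In base $5$, the number $x_S+x_T$ has digit $2$ at the positions in $S$, digit $1$ at the positions in $T\setminus S$, and digit $0$ elsewhere, so it determines the pair $(S,T)$. Thus $P_k+Q_k$ contains $(k+2)2^{k-1}$ distinct points of the parabola $y=x^2$. These are convexly independent, by Lemma~\ref{le:parabola} with $c=1$ and no displacement.
\end{proof}

\section{Final remarks}

We close with three comments, none of which is needed for the proof. First, if $x_S<x_T$, then by Lemma~\ref{le:digits} the slopes of the segments $p_Sp_T$ and $q_Sq_T$ lie strictly between $4x_S$ and $4x_T$. Hence the consecutive slopes of $P_k$ and of $Q_k$ are positive and increasing, that is, both sets are \emph{south-east chains} in the sense of~\cite{ST}. They start at the origin, and since $x_S<5^k/4$ and $y_S<25^k/24$, they consist of integer points of the box $[0,5^k/4)\times[0,25^k/6)$. For $n=2^k$, all coordinates are thus smaller than $n^5$.

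Second, Skomra and Thomass\'e asked whether their graphs $G_k$ can be drawn on two south-east chains with all edge midpoints on a parabola or a circle. Our construction gives such a drawing, with midpoints on $y=2x^2$, for graphs with the same numbers of vertices and edges. It does not answer the question for $G_k$ itself, since the two families differ. For $k=2$, both graphs are hexagons with two pendant edges, but these are attached at adjacent vertices in $G_2$ and at opposite vertices in our graph.

Third, their question was motivated by the problem of Erd\H{o}s and Moser~\cite{EM} on unit distances among the vertices of a convex $n$-gon, for which F\"uredi~\cite{Furedi} proved an $O(n\log n)$ bound. Following the argument sketched in~\cite[Section~3]{ST}, we obtain convex $n$-gons with $\Omega(n\log n)$ unit distances for one fixed strictly convex norm, namely the parabolic norm with unit ball $\{(u,v)\colon|v|+u^2\le1\}$. Indeed, let $P',Q'\subset[0,\frac14)\times[0,\frac16)$ be the images of $P_k,Q_k$ under the map $(u,v)\mapsto(5^{-k}u,25^{-k}v)$, which preserves the parabola $y=x^2$, and let $P''\coloneqq(0,1)-P'$. By the proof of Lemma~\ref{le:parabola}, each point of $Q'$ is the unique minimizer on $Q'$ of a form $v-\sigma u$ with $\sigma\ge0$. Such a form is below $\frac16$ on $Q'$ and above $\frac56$ on $P''$, so every point of $Q'$ is a vertex of the convex hull of $P''\cup Q'$. The same holds for $P''$, after applying the reflection $z\mapsto(0,1)-z$ and exchanging the roles of $P'$ and $Q'$. In the resulting convex $2^{k+1}$-gon, each of the $(k+2)2^{k-1}$ selected pairs gives two vertices with difference $(s,s^2-1)$ for some $0\le s<\frac12$, which is a unit vector. This argument relies on the quadratic identity above, and we make no claim about the Euclidean norm.

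\end{document}
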